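# Unbounded Window of Collective Oscillations and Critical In-degree in Sparse Inhibitory Spiking Networks with Delay

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyse leaky integrate-and-fire neurons with heterogeneous excitabilities, each receiving delayed inhibitory pulses from $K$ random neighbours. Simulations have indicated that, in the thermodynamic limit, collective oscillations occupy a finite interval of couplings, beyond which silent neurons are reactivated. We prove that this picture fails at large but finite $K$: for every delay $t_d>0$, the oscillations persist for all times and all sufficiently strong couplings. For short delays and strong inhibition we determine the critical in-degree, $K_c\simeq 27\ln(1/t_d)/(\rho\,t_d^3)$, where $\rho$ is fixed by the distribution of the excitabilities. Below $K_c$, synchronous volleys die out from every initial distribution of the potentials. Above $K_c$, an oscillating state appears discontinuously and coexists with a state of low activity. The proofs concern the deterministic network and use no diffusion or Poisson approximation.

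## I. Introduction

Inhibitory interneurons pace the rhythms of cortical circuits, and they also select the cells that take part in each cycle [1]. Purely inhibitory networks with a transmission delay are the simplest models displaying both effects. The delay creates synchronized clusters [2], and the resulting collective oscillations (COs) can survive sparse connectivity [3] and heterogeneous excitabilities [4].

Heterogeneity also produces a Winner Takes All (WTA) competition, in which the most excitable neurons silence the others. In sparse networks, strong inhibition can reactivate the losers [5]. Luccioli, Angulo-Garcia and Torcini [6] simulated a model combining heterogeneity, sparseness and delay. They concluded that input fluctuations destroy the COs at the coupling $g_m$ where reactivation sets in, so that the window of COs stays finite in the thermodynamic limit. They also noticed that $g_m$ grows faster than a power of the in-degree, and expected it to diverge in the fully coupled limit.

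Existing theory does not decide whether this window always closes. A critical number of inputs has been estimated at weak coupling [7]. Shot-noise theories, which assume Poissonian inputs, predict hysteretic transitions for quadratic neurons [8]. Mathematical studies of strong inhibition or long delay have addressed fully coupled noisy populations [9,10].

Two earlier ideas are central here. Börgers and Kopell [11] found that the timing jitter caused by random connectivity is not reduced by stronger inhibitory synapses, being set by the relative fluctuation in the number of inputs. De Almeida, Idiart and Lisman [12] proposed that the winners of a cycle are the cells that reach threshold within one feedback delay of the first (the "E%-max" rule). The loss of a rhythm when the active assembly is too small was examined in [13].

Our aim is to solve the strong-inhibition problem for the model of [6]. We prove that the window of COs becomes unbounded at a finite in-degree (Theorem 1). For short delays we find this in-degree, including its numerical constant, and prove that the transition is discontinuous and bistable (Theorem 2).

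Section II introduces the model and the indicators. Section III treats a fixed delay and a large in-degree, and Section IV derives the critical in-degree. Finite networks, including the globally coupled one, are considered in Section V. Section VI summarizes the results and their limits.

## II. Model and Indicators

We write $d=t_d$ for the delay and $\xi_j$ for the set of spike times of neuron $j$. The potentials obey

$$\dot v_i=a_i-v_i-\frac gK\sum_{j\to i}\sum_{s\in\xi_j}\delta(t-s-d),\tag{1}$$

with threshold $1$ and reset $0$. If a pulse arrives exactly when the threshold is reached, the spike is emitted first. Each of the $N$ neurons chooses $K$ presynaptic neighbours uniformly and independently of the other neurons.

The pairs $(a_i,v_i(0))$ are independent and identically distributed (i.i.d.), and we call their distribution the *initial law*. We assume that $v_i(0)\in[0,1)$ and that $a_i$ is uniform on $[a_1,a_2]$, with $1<a_1<a_2$. No pulse is in transit at $t=0$.

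Set $b=a-1\in[b_1,b_2]$, $\Delta a=a_2-a_1$, $J=g/K$ and $\rho=b_2/\Delta a$. For $x\ge0$,

$$F(x):=\mathbb P(b\ge b_2e^{-x})=\min\{1,\rho(1-e^{-x})\},$$

and $F(x)=0$ for $x<0$.

The thermodynamic limit is $N\to\infty$ at fixed $K$, $g$ and observation time. In this limit a typical neuron is the root of a tree in which every vertex has $K$ inputs (Sec. V). Its input trains $\xi_1,\dots,\xi_K$ are therefore i.i.d., distributed like its own train $\xi$, and independent of its own $(a,v(0))$. This structure is familiar for directed networks [14,15]. Probabilities below refer to the tree and equal limiting fractions of neurons.

For $u=a-v$, Eq. (1) integrates to

$$u(t)=U(t)+J\sum_{j=1}^K\sum_{s\in\xi_j,\ s+d\le t}e^{s+d-t},\qquad U(t)=u(0)e^{-t}+\sum_{s\in\xi,\ s\le t}e^{s-t}.\tag{2}$$

One always has $u(t^-)\ge b$, with equality exactly at the spikes. Since $U(0)\le a$, and $U\le b$ just before a spike,

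$$\sum_{s\in\xi,\ s\le t}e^{s-t}\le U(t)\le a_2 .\tag{3}$$

Interspike intervals are at least $T_0=\ln(a_2/b_2)$. Without input the first spike would occur at $\tau=\ln(u(0)/b)$, and inhibition can only postpone it.

We denote by $n(I)$ the probability of firing at least once in the interval $I$, and measure the size of a volley by

$$A(t)=n([t,t+d]).$$

As in [6], the fraction $n_A$ of active neurons counts those firing at least twice in the observation window. The mean field is $E(t)=\mathbb E\sum_{s\in\xi}\chi(t-s-d)$, with $\chi(t)=\alpha^2te^{-\alpha t}$ for $t>0$ and $\chi=0$ otherwise. COs are signalled by a temporal standard deviation $\sigma(E)$ that stays positive in the thermodynamic limit.

## III. Sparse Network at Large In-degree

Define

$$n_*=F(d)=\min\Big\{1,\ \frac{a_2-1}{\Delta a}\,(1-e^{-d})\Big\}.$$

This is the fraction of winners suggested by the rule of [12]. We show that the sparse network sustains it indefinitely.

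**Theorem 1.** *Fix $d>0$, any initial law, and a sufficiently small $h>0$. There are $K_0,g_0,\omega>0$ such that, for all $K\ge K_0$ and all $g\ge g_0$, there are times $s_0<s_1<\cdots$ with the following properties for every $k\ge1$.*

1. *Volleys: $|n([s_k,s_k+r])-F(r)|\le Ch$ for $0\le r\le d+h$. In particular, $|A(s_k)-n_*|\le Ch$.*
2. *Silence between volleys: $n((s_k+d+h,s_{k+1}))\le e^{-\omega K}$.*
3. *Silence of the losers: $\mathbb P\big(b<b_2e^{-d-h},\ \xi\cap[s_k,s_{k+1})\ne\emptyset\big)\le e^{-\omega K}$.*
4. *Period: $|s_{k+1}-s_k-\ln g|\le C$. If $d<\min\{T_0,\ln(b_2/b_1)\}$, then*
$$|s_{k+1}-s_k-\ln(gd/\Delta a)-d|\le Ch .$$

*The constant $C$ depends only on $a_1,a_2,d$.*

### A. From one volley to the next

Fix $h\in(0,d]$ and $\varepsilon,\eta,c\in(0,1)$, and put $w=d+h$. Let $\Lambda=e^w$ if $w<T_0$, and $\Lambda=a_2e^w$ otherwise. Assume

$$g\ge 2a_2^2e^{2w}/(\varepsilon c^2).\tag{4}$$

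The $k$th volley will occupy $[s_k,s_k+w]$. It is preceded by the quiet interval $Q_k=(s_{k-1}+w,s_k)$, with $Q_0=(-\infty,s_0)$. We call $s_k$ an *onset* if

$$n(Q_k)\le\eta/K,\qquad n([s_k,s_k+h])\ge c,\qquad s_k-s_{k-1}\ge\ln(gc/b_2),$$

the last condition being omitted for $k=0$.

Given an onset and $\theta\in(0,d]$, define $\bar\theta=1-e^{-\theta}$ and

$$X=\sum_{s\in\xi\cap[s_k,s_k+w]}e^{s-s_k},\qquad q_k=\mathbb EX,\qquad s_{k+1}=s_k+d-\theta+\ln\frac{gq_k}{b_2}.\tag{5}$$

We have $X\le\Lambda$ and $q_k\ge A(s_k)\ge c$. Hence, by (4), $s_{k+1}-s_k\ge\ln(gc/b_2)>w+d$.

**Lemma 1.** *Let $s_k$ be an onset and $0<M\le KA(s_k)/\Lambda$. Suppose that*

$$D:=e^{-Kc/8}+\frac{\rho e^\theta}{M\bar\theta}\,e^{-M\bar\theta^2/2}\le\frac\eta K.\tag{6}$$

*Then $n(Q_{k+1})\le D$. Moreover, for $0\le r\le d$,*

$$n([s_{k+1},s_{k+1}+r])\ge\Big(1-2\eta-\frac1{M\varepsilon^2}\Big)F(r-\theta-2\varepsilon)-\frac\eta K,\tag{7}$$

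*and for $0\le r\le w$,*

$$\mathbb P\big(b<b_2e^{-r},\ \xi\cap[s_{k+1},s_{k+1}+r]\neq\emptyset\big)\le e^{-M\bar\theta^2/2}.\tag{8}$$

*Proof.* Let $X_j$ be the variable $X$ of the $j$th input, and let $V=\sum_jX_j/(Kq_k)$. Since $\mathbb EX^2\le\Lambda q_k$, we have $\operatorname{Var}V\le1/M$.

Independent nonnegative variables satisfy $\mathbb P(\sum_jX_j\le\sum_j\mathbb EX_j-x)\le\exp(-x^2/2\sum_j\mathbb EX_j^2)$ for $x\geq0$ [16]. Thus

$$\mathbb P(V\le1-x)\le e^{-Mx^2/2}.\tag{9}$$

For $t>s_k+w+d$, the contribution of the $k$th volley to $u(t^-)$ is exactly

$$gq_kVe^{s_k+d-t}=b_2Ve^{\theta+s_{k+1}-t}.\tag{10}$$

The coupling thus fixes the time $s_{k+1}$, while the fluctuations enter only through $V$. Equations (9) and (10) give (8) at once.

*The quiet interval.* Except with probability $e^{-Kc/8}$, at least $Kc/2$ inputs fire in $[s_k,s_k+h]$. Their pulses keep $u(t^-)\ge gce^{-w}/2>b_2$ throughout $(s_k+w,s_k+w+d]$, so the neuron is silent there.

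By (10), a spike in the rest of $Q_{k+1}$ requires $b\ge b_2Ve^\theta$. As $b$ and $V$ are independent, this has probability at most

$$\rho\,\mathbb E(1-Ve^\theta)_+=\rho e^\theta\int_{\bar\theta}^1\mathbb P(V\le1-x)\,dx\le\frac{\rho e^\theta}{M\bar\theta}e^{-M\bar\theta^2/2}.$$

Hence $n(Q_{k+1})\le D$.

*The next volley.* Let $\Omega$ be the event that $V\le1+\varepsilon$ and that no input fires in $Q_k\cup Q_{k+1}$. It is independent of $b$, and $\mathbb P(\Omega)\ge1-2\eta-1/(M\varepsilon^2)$.

Take $t=s_{k+1}+r$ with $0\le r\le d$. Pulses emitted from $s_{k+1}$ onwards do not yet affect $u(t^-)$. Suppose that $\Omega$ holds and that the neuron does not fire in $(s_k+w,t]$. Besides (10), only two terms then remain in (2), and both are bounded by (3):

- The term $U(t^-)$ is at most $a_2e^{s_k+w-t}$.
- The pulses emitted up to time $s_{k-1}+w$ contribute at most $ga_2e^{s_{k-1}+w+d-t}$. They are absent if $k=0$.

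The ratio of their sum to $gq_ke^{s_k+d-t}$ is at most

$$\frac{a_2e^w}{gc}+\frac{a_2b_2e^w}{gc^2}\le\frac{a_2^2e^w}{gc^2}\le\varepsilon .$$

Therefore $b<u(t^-)\le b_2e^{\theta+2\varepsilon-r}$. So, on $\Omega$, every neuron with $b\ge b_2e^{\theta+2\varepsilon-r}$ fires in $(s_k+w,t]$. Subtracting $n(Q_{k+1})$ gives (7). ∎

### B. Persistence of the oscillations

*Proof of Theorem 1.* Take $h\le\min\{d,1/6\}$, let $s_0=\operatorname{ess\,inf}\tau$, and choose

$$\theta=\varepsilon=h/4,\qquad\eta=h,\qquad c=\min\{\mathbb P(\tau\le s_0+h),\,F(h/4)/4\}>0 .$$

No neuron fires before $s_0$, and no pulse arrives before $s_0+d$. Hence $s_0$ is an onset. Let $g_0$ be the right side of (4), which does not involve $K$.

Take $M=Kc/\Lambda$. Then $D$ and the bound in (8) are exponentially small in $K$, uniformly in $g$ and $k$. For large $K$, condition (6) holds and $1/(M\varepsilon^2)\le h$. Equation (7) gives

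$$n([s_{k+1},s_{k+1}+h])\ge F(h/4)/2-h/K\ge c .$$

Thus $s_{k+1}$ is again an onset, and the construction continues forever.

Items 1–3 follow from Lemma 1, because $F$ is $\rho$-Lipschitz. For $k\ge1$ we have $n_*/2\le q_k\le\Lambda$, and (5) gives the first part of item 4.

Under the additional assumption of item 4, take $h$ so small that $w<T_0$. Each neuron then fires at most once per volley. Item 1 and an integration by parts give

$$q_k=\int_0^we^r\,dF(r)+O(h)=\rho d+O(h).$$

Substitution in (5) completes the proof. ∎

Theorem 1 controls both indicators used in [6].

*Mean field.* On $[s_k+2d+1,s_k+2d+2]$ we have $E\ge e_0:=\frac12n_*\min_{[1,d+2]}\chi>0$. On $[s_{k+1}-1,s_{k+1}]$, spikes from the quiet interval contribute $O(e^{-\omega K})$. All earlier spikes are at least $\ln g-O(1)$ old, and those of any one neuron are at least $T_0$ apart. After enlarging $K_0$ and $g_0$, we get $E\le e_0/2$ on this second interval.

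Any constant differs from $E$ by at least $e_0/4$ throughout one of these two unit intervals. Over any number of complete cycles with $k\ge1$, therefore,

$$\sigma(E)\ge\frac{e_0}{4\sqrt{\ln g+C}}>0\qquad\text{for every }g\ge g_0 .$$

*Active neurons.* Consider a window after $s_1$ that contains two complete volleys and meets at most $m$ cycles. By items 1 and 3, each volley fills the band $b\ge b_2e^{-d-h}$ up to a mass $O(h)$, and other neurons rarely fire. Hence

$$n_*-O(h)\le n_A\le n_*+O(h)+me^{-\omega K}.$$

However strong the inhibition, reactivating a finite fraction of the losers would take a number of cycles exponential in $K$.

## IV. Critical In-degree

We now let $d\to0$ and set

$$\ell=\ln(1/d),\qquad K=\Big\lceil\frac{\kappa\,\ell}{\rho\,d^3}\Big\rceil,$$

with $\kappa>0$ fixed.

A heuristic argument explains this scaling. A volley of size $y\rho d$ delivers about $Ky\rho d=\kappa y\ell/d^2$ pulses to each neuron. By (10), the next spike times have a jitter $d/\sqrt{\kappa y\ell}$.

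Since a single pulse is enough to stop a neuron, the next volley is cut off one delay after a fraction $1/K$ of the network has fired. These early spikes come from the most excitable neurons, a fraction roughly $d$ of the network. They therefore lie in a Gaussian tail of probability roughly $d^2$, which is $2\sqrt\ell$ standard deviations ahead of the mean. The time left for the other neurons is $d\,f(y)$, where

$$f(y)=\Big(1-\frac2{\sqrt{\kappa y}}\Big)_+ .\tag{11}$$

Positive fixed points of $f$ solve $\kappa y(1-y)^2=4$ with $y<1$. The maximum of $y(1-y)^2$ on $(0,1)$ is $4/27$. For $\kappa<27$ we have $f(y)<y$ for all $y>0$. For $\kappa>27$ there are two fixed points $y_-<1/3<y_+$, and $f(y)>y$ exactly between them.

**Theorem 2.** *Let $\mathcal A=\limsup_{t\to\infty}A(t)$. The following statements hold as $d\to0$, uniformly in $g\ge K^3$.*

**(a)** *If $\kappa<27$, then $\mathcal A\le K^{-1+o(1)}=d^{3-o(1)}$ for every initial law.*

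**(b)** *Let $\kappa>27$. Let $v(0)$ be independent of $a$, with a fixed density $\varphi$ such that $0<\varphi(1^-)<\infty$. Put $y_0=\varphi(1^-)\,\mathbb Eb/\rho$.*

- *If $y_0>y_-$, then $\mathcal A=(y_++o(1))\rho d$. Volleys recur forever at intervals $\ln g+O(\ell)$, and only a fraction $o(1/K)$ of the neurons fires between consecutive volleys.*
- *If $y_0<y_-$, then $\mathcal A\le K^{-1+o(1)}$.*

### A. Survival of the volleys

For the initial laws of part (b), $\tau\le r$ is equivalent to $1-v(0)\le b(e^r-1)$. Thus

$$\mathbb P(\tau\le r)=(y_0+o(1))\rho r\qquad(r\to0).\tag{12}$$

Suppose that $y_0>y_-$. Pick $\hat y_0\in(y_-,\min\{y_0,y_+\})$ and a small $\beta>0$, and define $\hat y_{k+1}=f(\hat y_k)-2\beta$. This sequence increases, and its limit tends to $y_+$ as $\beta\to0$.

We apply Lemma 1 with

$$h=d,\qquad\Lambda=e^{2d},\qquad c=\hat y_0\rho d,\qquad\varepsilon=d\ell^{-1/4},\qquad\eta=1/\ell .$$

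For small $d$, condition (4) holds already for $g\ge K$. By (12), $s_0=0$ is an onset.

Assume that $s_k$ is an onset with $A(s_k)\ge\hat y_k\rho d$, and choose

$$\theta=d\Big(\frac2{\sqrt{\kappa\hat y_k}}+\beta\Big)<d,\qquad M=\frac{\kappa\hat y_k\ell}{d^2}\,e^{-2d}.$$

For small $d$, uniformly in $k$, we have

$$M\bar\theta^2/2\ge(2+\beta\sqrt{\kappa\hat y_0})\,\ell,\qquad M\bar\theta\ge1/d .$$

Hence $D=O(d^{3+\beta\sqrt{\kappa\hat y_0}})$, and (6) holds. Also $M\varepsilon^2\to\infty$, so (7) gives

$$A(s_{k+1})\ge(f(\hat y_k)-\beta-o(1))\rho d\ge\hat y_{k+1}\rho d .$$

The induction continues for all $k$. Letting $\beta\to0$ proves $\mathcal A\ge(y_+-o(1))\rho d$. The statements on the period and on the quiet intervals follow from (5) and Lemma 1.

### B. The role of input fluctuations

The converse must cover arbitrary activity, which need not be organized in volleys. We show that no pattern of inputs produces a steeper firing front than the one leading to (11). The proof uses exponential tilting, a classical method for lower tails of positive sums [17].

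Let $Y_1,\dots,Y_K$ be i.i.d., bounded and nonnegative, with $p=\mathbb P(Y>0)\in(0,1/2]$. Put $S=\sum_jY_j$, $G(x)=\mathbb P(S\le x)$ and $\psi(\lambda)=\mathbb Ee^{-\lambda Y}$. For $x>0$ define the nonincreasing function $z(x)\ge0$ by

$$z(x)^2/2=\sup_{\lambda\ge0}\,[-K\ln\psi(\lambda)-\lambda x],$$

and let $\hat G(x)=e^{-z(x)^2/2-10z(x)}$.

**Lemma 2.** *For $x>0$ and $\theta\ge0$,*

$$G(x)\le e^{-z(x)^2/2},\qquad G(xe^{1/K})\ge\tfrac1{26}\hat G(x),\qquad z(xe^\theta)\ge z(x)-L\theta,\tag{13}$$

*where $L=\sqrt{Kp/(1-p)^3}$.*

*Proof.* The first inequality is Chernoff's bound.

Let $\mathbb P_\lambda$ be the law obtained by tilting each $Y_j$ with $e^{-\lambda Y_j}/\psi(\lambda)$. Write $\mu_\lambda$ and $\sigma_\lambda^2$ for the tilted mean and variance of $Y$. We have $\psi\ge1-p$ and $\mathbb P_\lambda(Y>0)\le p$.

The Cauchy–Schwarz inequality gives $\mu_\lambda^2\le p\,\mathbb E_\lambda Y^2$. Therefore $\sigma_\lambda^2\ge(1-p)\mathbb E_\lambda Y^2$ and $\mu_\lambda^2\le p\sigma_\lambda^2/(1-p)$. For $0\le s\le\lambda$ it follows that

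$$\sigma_s^2\ge(1-p)\,\mathbb E[Y^2e^{-\lambda Y}]\ge(1-p)^2\sigma_\lambda^2 .$$

Every $x\in(0,\mathbb ES)$ equals $K\mu_\lambda$ for a unique $\lambda>0$, which attains the supremum. Then $z^2/2=K\int_0^\lambda s\sigma_s^2\,ds$, so

$$\lambda\sqrt K\sigma_\lambda\le z/(1-p).\tag{14}$$

Since $zz'=-\lambda$, we obtain $-xz'(x)=\lambda K\mu_\lambda/z\le L$. The function $z$ is continuous and vanishes for $x\ge\mathbb ES$, so the third inequality follows.

For the second we use Feige's inequality [18]: independent nonnegative variables $Z_1,\dots,Z_K$ of mean one satisfy $\mathbb P(\sum_jZ_j<K+1)\ge1/13$. It settles the case $x\ge\mathbb ES$ directly.

For $x<\mathbb ES$ it gives $\mathbb P_\lambda(S\le xe^{1/K})\ge1/13$. Cantelli's inequality gives $\mathbb P_\lambda(S<x-5\sqrt K\sigma_\lambda)\le1/26$. The interval between these two levels therefore has tilted probability at least $1/26$. On it, by (14),

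$$d\mathbb P/d\mathbb P_\lambda=e^{-z^2/2+\lambda(S-x)}\ge e^{-z^2/2-10z}.\qquad∎$$

We now return to the network, with

$$H=\ln(J/b_2),\qquad\delta=\ell^2/K .$$

By (2), a pulse received at time $r$ prevents firing in $(r,r+H]$.

Suppose that $n([t_1,t_1+H])>\delta$, and let $t_*=\inf\{s:n([t_1,s])\ge\delta\}$. Then $n([t_1,t_*))\le\delta\le n([t_1,t_*])$. A neuron can fire in $(t_*+d,t_1+d+H]$ only if none of its inputs fired in $[t_1,t_*]$. This has probability at most $e^{-K\delta}\le\delta$ for small $d$. Hence

$$n((t_*+d,t_1+d+H])\le\delta,\qquad n([t_1,t_1+d+H])\le2\delta+A(t_*).\tag{15}$$

**Lemma 3.** *Fix $y,\beta>0$. For sufficiently small $d$, the following hold for all $g\ge K^3$, all initial laws and all $t\ge H$.*

1. *$A(t)\le(1+\beta)\rho d$.*
2. *If $A(s)\le y\rho d$ for all $s\in[t+d-2H,\,t+d-H]$, then $A(t)\le(f(y)+\beta)\rho d$.*
3. *If in addition $\kappa y\le1/2$, then $A(t)\le K^{-1}d^{-5\sqrt{\kappa y}}$.*

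*Proof.* Take $t_1=t+d-H$. If $n([t_1,t_1+H])\le\delta$, or if $t_*<t-d$, then $A(t)\le\delta$ and all three claims hold. Otherwise $|t_*-t|\le d$, and (15) gives $A(t)\le2\delta+A(t_*)$.

Let $S$ be the contribution to $u(t_*^-)$ of the input spikes emitted in $[t_1-H,t_*-d)$. It is a sum of $K$ bounded i.i.d. nonnegative terms, and it is independent of $b$. Let $G$ be its distribution function.

By (3), older input spikes contribute at most $ga_2e^{3d-2H}=O(K^2/g)=O(1/K)$. If the neuron does not fire in $[t_1,t_*)$, then also $U(t_*^-)\le a_2e^{2d-H}=O(1/K)$. In that case $S\ge b-O(1/K)$, because $u(t_*^-)\ge b$. On the other hand, a spike in $[t_*,t_*+d]$ requires $Se^{-d}\le b$.

Thus, for some $\gamma=O(1/K)$ depending only on $K,a_1,a_2$,

$$\mathbb P(S\le be^{-\gamma+1/K})\le\delta,\qquad A(t_*)\le\mathbb P(S\le be^d).\tag{16}$$

Given $S$, the event $be^{-\gamma}<S\le be^d$ has probability at most $\rho(d+\gamma)$. Splitting according to whether $S\le b_2e^\theta$, we obtain for every real $\theta$

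$$A(t_*)\le\delta+\rho(d+\gamma)\,G(b_2e^\theta)+\rho(d-\theta)_+ .\tag{17}$$

Since $\delta$ and $\gamma$ are $o(d)$, the choice $\theta=d$ proves item 1.

Now assume the hypothesis of item 2. By (15), applied to $[t_1-H,t_1]$, each term of $S$ is nonzero with probability $p\le y\rho d+3\delta$. Also $p>0$, by (16). Lemma 2 applies and gives

$$L\le(1+o(1))\frac{\sqrt{\kappa y\ell}}d,\qquad\mathbb E\,\hat G(be^{-\gamma})\le26\delta .\tag{18}$$

We may assume $\beta<4/\sqrt{\kappa y}$. Restrict the last expectation to $b\ge b_2e^{-\beta d/4}$, an event of probability $F(\beta d/4)\sim\rho\beta d/4$. As $\hat G$ is nondecreasing, at $x_0=b_2e^{-\beta d/4-\gamma}$ we get $\hat G(x_0)=O(\ell d^2)$. Hence $z(x_0)\ge(2-o(1))\sqrt\ell$.

Choose $\theta=d(2/\sqrt{\kappa y}-\beta/2)$. The third inequality of (13) yields

$$z(b_2e^\theta)\ge z(x_0)-L(\theta+\beta d/4+\gamma)\ge\big(\beta\sqrt{\kappa y}/4-o(1)\big)\sqrt\ell .$$

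Therefore $G(b_2e^\theta)\to0$, and (17) proves item 2.

For item 3, put $\zeta=z(be^{-\gamma})$ and $R=L(d+\gamma)$. Then $R\le(1+o(1))\sqrt{\kappa y\ell}\le\sqrt\ell$, and (13) gives $G(be^d)\le e^{-(\zeta-R)_+^2/2}$.

If $\zeta>4\sqrt\ell$, this bound is at most $d^{9/2}$. Otherwise it is at most $\hat G(be^{-\gamma})\,e^{4\sqrt\ell(R+10)}$, because $(\zeta-R)_+^2\ge\zeta^2-2\zeta R$. Averaging over $b$ and using (16) and (18),

$$A(t)\le2\delta+d^{9/2}+26\,\delta\,e^{4\sqrt\ell(R+10)}\le K^{-1}d^{-5\sqrt{\kappa y}}.\qquad∎$$

### C. Extinction and bistability

We can now finish the proof of Theorem 2. By item 1 of Lemma 3, $A(t)\le2\rho d$ for $t\ge H$. By item 2, a bound $y\rho d$ valid from some time onwards becomes $(f(y)+\beta)\rho d$ after a further time $2H$.

*The case $\kappa<27$.* The function $f$ vanishes on $[0,4/\kappa]$, and $y-f(y)$ is bounded below by a positive constant for $y\ge4/\kappa$. For small $\beta$, a bounded number of iterations therefore gives $A\le\beta\rho d$. Item 3 then gives $A\le K^{-1}d^{-5\sqrt{\kappa\beta}}$. As $\beta$ is arbitrary, part (a) follows. The transient lasts a time $O(\ln g)$.

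*The case $\kappa>27$, $y_0>y_-$.* The iterates of $f$ starting from $2$ decrease to $y_+$. By continuity of $f$, the same iteration gives $\mathcal A\le(y_++o(1))\rho d$. This matches the lower bound of Sec. IV A.

*The case $\kappa>27$, $y_0<y_-$.* Choose $y\in(y_0,y_-)$ and $\beta>0$ with $f(y)+\beta<y$. Apply (15) with $t_1=0$. By (12) we have $t_*=O(\delta)$, so

$$n([0,H+d])\le2\delta+\mathbb P(\tau\le t_*+d)=(y_0+o(1))\rho d .$$

Thus $A(t)\le y\rho d$ for $t\le H$. Item 2 extends this bound to all times, in steps of length $H-d$. Since $f(y')<y'$ on $(0,y]$, the iteration used for $\kappa<27$ now gives $\mathcal A\le K^{-1+o(1)}$. ∎

### D. Role of heterogeneity and delay

In the original parameters, the threshold $\kappa=27$ reads

$$K_c\simeq\frac{27\,\Delta a}{a_2-1}\,\frac{\ln(1/t_d)}{t_d^3}\qquad(t_d\to0).\tag{19}$$

This quantifies the competition between heterogeneity and delay described in [6]. At fixed $a_2$, the required in-degree is proportional to the spread $\Delta a$. Up to a logarithm, it decreases as the inverse cube of the delay. At $K_c$ the sustainable volley size jumps from at most $t_d^{3-o(1)}$ to $\rho t_d/3$.

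For the values $a_1=1.2$ and $a_2=2.8$ used in [6], we have $\rho=9/8$. Uniformly distributed initial potentials give $y_0=8/9>1/3$, so they select the oscillating state for every $\kappa>27$.

The simulations of [6] with $t_d=0.1$ and $K\le3200$ correspond to $\kappa<1.6$. Although (19) is only asymptotic, this places them on the side where volleys are lost, in line with what was observed. It also suggests that the rapid growth of $g_m$ with $K$ reflects a divergence at finite in-degree.

## V. Finite Size Effects

We first justify the tree description. Fix an observation time $t_f$ and let $m=\lceil t_f/d\rceil+1$. Each synapse takes a time $d$ to cross. The spikes emitted and received by a neuron up to $t_f$ therefore depend only on its ancestors within $m$ generations. The same recursion defines the dynamics on the infinite tree.

For $K\ge2$, exploring the ancestors of two given neurons involves $O(K^m)$ draws. The probability that some neuron is met twice is $O(K^{2m}/N)$. If this does not happen, the two neighbourhoods are disjoint trees with i.i.d. data.

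Hence the network average of any bounded function of a neuron's excitability and of its incoming and outgoing spikes converges to the tree expectation, with mean square error $O(K^{2m}/N)$. This applies to $n(I)$, $n_A$ and $E(t)$, and so also to $\sigma(E)$ on a fixed window. It is the order of limits used in the finite size analysis of [6].

For the globally coupled network, $K=N-1$, the argument of Sec. III works at finite $N$ for all times. Replace probabilities and expectations by averages over the neurons, and halve $c$. With probability tending to one, $s_0$ is an onset and the empirical version of $F$ is uniformly close to $F$.

At each onset, every neuron $i$ then receives at least $Nc-1\ge Kc/2$ pulses emitted in $[s_k,s_k+h]$. Moreover,

$$|V_i-1|=\frac{|q_k-X_i|}{(N-1)q_k}\le\frac{\Lambda}{(N-1)c}.$$

For large $N$, all the exceptional events in the proof of Lemma 1 are therefore empty. With probability tending to one, Theorem 1 holds for all $g\ge g_0$ and all $k\geq1$, with $e^{-\omega K}$ replaced by zero.

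Thus large globally coupled networks display COs for every positive delay, and the plateau of $n_A$ found in [6] tends to $n_*$. For $t_d=1$ the formula gives $n_*\approx0.71$, to be compared with the value $0.67$ reported there for $t_d\simeq1$ and $g=1000$.

## VI. Concluding Remarks

Strong inhibition lengthens the cycle of a sparse network, but it leaves the jitter of a volley essentially unchanged. Whether the rhythm survives is decided by the in-degree. For every delay, a sufficiently large finite in-degree makes the window of COs unbounded and preserves the WTA selection. For short delays the threshold is given by (19), and above it oscillating and low-activity states coexist.

Some questions remain open. The volleys are shown to recur forever with controlled size and spacing, but convergence to an exactly periodic orbit is not proved. In the low-activity state we bound the amplitude, without excluding residual oscillations of size $K^{-1+o(1)}$. Theorem 2 assumes $g\ge K^3$, and it does not cover the borderline cases $\kappa=27$ and $y_0=y_-$. Finally, for sparse networks the limit $N\to\infty$ is taken first, so the lifetime of the oscillations at fixed $N$ remains to be determined.
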